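# Exact free energy and replica symmetry in an adiabatic spin-glass model of adaptive evolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the spin-glass model of Sakata, Hukushima and Kaneko, in which spins (the phenotype) equilibrate at temperature $T_S$ and their interactions (the genotype) are selected at temperature $T_J$. We prove a Parisi-type formula for the free energy at every $T_S$, $T_J$ and fraction of target spins, including the region of broken replica symmetry. For integer $1/T_J\ge2$, we prove that the replica symmetric solution is exact for $T_S\ge\sqrt3$ and near a nondegenerate adaptation transition, and that the phenotype is then canalized. For every $T_J$, we prove that at low $T_S$ the system is adapted and replica symmetry is broken.

---

A genotype produces its phenotype through a noisy process, and selection sees only the outcome. A useful phenotype must therefore be reproducible under both noise and mutation, a property known as canalization [2]. Simulations of gene networks and spin systems indicate that it evolves at an intermediate level of noise [3].

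Sakata, Hukushima and Kaneko [1] explained this with a two-temperature spin glass. Their replica calculation predicts an adapted replica symmetric (RS) phase, followed at lower noise by replica symmetry breaking (RSB). It assumes the RS form, tests it only locally, and gives no free energy where that form fails. Later studies of related models use simulations or RS assumptions [4]. Rigorous results are known for positive moments of one Sherrington–Kirkpatrick (SK) partition function [5], for its negative moments in zero field [6], and for quenched models with ferromagnetic terms [7]. They do not cover the evolutionary model, which involves a power of a ratio of two partition functions with the same couplings.

Here we determine the free energy at all temperatures and prove that both adapted phases exist. We split the ratio into an integer number of planted replicas, as in the Franz–Parisi construction [8], and a remainder that makes the law of the couplings log-concave. We treat the remainder with Guerra's interpolation [9], the Aizenman–Sims–Starr scheme [10] and Panchenko's ultrametricity theorem [11]. Convexity in the disorder has been exploited before in [6,12].

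Let $\sigma\in\{\pm1\}^N$ be the phenotype. As in the phase diagram of [1], it is functional when its first $t$ spins, the targets, all equal $+1$. Write $\beta=1/T_S$ and $b=1/T_J$, and let $t/N\to p\in(0,1]$. Under the bare law $P_0$, the genotype is $J_{ij}=(g_{ij}+g_{ji})/\sqrt2$ with independent standard Gaussians $g_{ij}$. Up to a spin-independent term, the Boltzmann exponent is

$$H(\sigma)=\frac{\beta}{\sqrt{2N}}\sum_{i,j}g_{ij}\sigma_i\sigma_j,\qquad \mathbb E H(\sigma)H(\sigma')=\frac{N\beta^2}{2}R(\sigma,\sigma')^2,$$

where $R(\sigma,\sigma')=\sigma\cdot\sigma'/N$. Let $Z_2=\sum_\sigma e^{H(\sigma)}$, and let $Z_1$ be the same sum over functional phenotypes. Evolved genotypes have the law

$$P=\frac{(Z_1/Z_2)^b}{Z_J}P_0,\qquad Z_J=\mathbb E(Z_1/Z_2)^b. \tag{1}$$

We write $[\cdot]$ for the average under $P$, $\langle\cdot\rangle$ for the thermal average, $R_{12}$ for the overlap of two replicas, and $\mathcal M=t^{-1}\sum_{i\le t}\sigma_i$. Adaptation means that $[\langle\mathcal M^2\rangle]$ stays away from zero.

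To state the free energy, put $k=\lceil b\rceil$ and let $\pi$ be a probability vector on $\{\pm1\}^k$. The symbol $\mathbb E_x$ averages over the *type* of a site: a target with $x=\mathbf 1=(1,\dots,1)$ with probability $p$, and otherwise a non-target with $x\sim\pi$. Set

$$A(\pi)=-(1-p)\sum_x\pi(x)\log\pi(x)+\frac{\beta^2}{4}\sum_{a,a'\le k}(\mathbb E_x\,x_ax_{a'})^2 .$$

A *label* is a pair $(j,\mathbf m)\in\{1,2\}\times\mathbb R^k$. Let $\lambda$ be a finitely supported measure on labels, with mass $k-b$ on $j=1$ and mass $b$ on $j=2$. A *trial* for $\lambda$ consists of:

- a decomposition $\lambda=\sum_{\ell\le L}w_\ell\delta_{(j_\ell,\mathbf m_\ell)}$ with $w_\ell>0$, in which labels may repeat;
- a positive semidefinite $L\times L$ matrix $Q$ with $Q_{\ell\ell}\le1$;
- finitely supported probability measures $\zeta_\ell$ on $[Q_{\ell\ell},1]$, with distribution functions $\zeta_\ell(s)$.

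Let $\varphi_\ell(s,y)$ solve the Parisi equation

$$\partial_s\varphi_\ell=-\tfrac{\beta^2}{2}\big(\partial_y^2\varphi_\ell+\zeta_\ell(s)(\partial_y\varphi_\ell)^2\big).$$

The terminal value $\varphi_\ell(1,y)$ is $y$ if $j_\ell=1$ and the site is a target, and is $\log2\cosh y$ otherwise. With $z\sim N(0,\beta^2Q)$, define

$$\begin{aligned}\mathcal P={}&-\mathbb E_x\log\mathbb E_z\exp\Big(-\sum_\ell w_\ell\,\varphi_\ell(Q_{\ell\ell},\beta^2\mathbf m_\ell\cdot x+z_\ell)\Big)\\&+\frac{\beta^2}{4}\sum_{\ell,\ell'}w_\ell w_{\ell'}Q_{\ell\ell'}^2-\frac{\beta^2}{2}\sum_\ell w_\ell\Big(|\mathbf m_\ell|^2+\int_0^1s\,\zeta_\ell(s)\,ds\Big).\end{aligned}\tag{2}$$

**Result I.** *For all $T_S,T_J>0$ and $p\in(0,1]$,*

$$f:=\lim_{N\to\infty}\frac{\log Z_J}{N}=\max_\pi\{A(\pi)-\phi(\pi)\},\qquad \phi(\pi)=\sup_\lambda\inf_{\rm trials}\mathcal P. \tag{3}$$

*For $T_S>1$ one may take $\zeta_\ell=\delta_{Q_{\ell\ell}}$.*

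Two facts are used throughout the proof. First, our log partition functions are bounded by $C(N+\sqrt N\|g\|)$, so the Gaussian tail of the operator norm lets us restrict their exponential moments to $\|g\|\le C'\sqrt N$. There, changing the types of $\epsilon N$ sites changes them by $O(\sqrt\epsilon N)$. Free energies per spin are thus equicontinuous in the type frequencies, and likewise in $\beta$ and in the masses of finitely many labels.

Second, if $F$ is convex in $g$ and $\nu\propto e^{-F}P_0$, the Bakry–Émery criterion [13] gives, for every $C\sqrt N$-Lipschitz function $D$,

$$\log\nu\big(e^{\theta(D-\nu(D))}\big)\le C^2N\theta^2/2. \tag{4}$$

We begin by expanding $Z_1^k$ in $Z_1^bZ_2^{-b}=Z_1^k\,Z_1^{-(k-b)}Z_2^{-b}$. A shift of the Gaussian variables gives

$$Z_J=\sum_{\sigma^1,\dots,\sigma^k}e^{\frac{N\beta^2}{4}\sum_{a,a'}R_{aa'}^2}\;\mathbb E\,\tilde Z_1^{-(k-b)}\tilde Z_2^{-b}. \tag{5}$$

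The sum runs over functional phenotypes. In $\tilde Z_j$ the exponent is $H+N\beta^2|\mathbf M|^2/2$, where $\mathbf M=N^{-1}\sum_ix_i\sigma_i$ and $x_i=(\sigma_i^1,\dots,\sigma_i^k)$. Grouping the terms by type frequencies produces $A(\pi)$. It remains to show that the expectation is $e^{-N\phi(\pi)+o(N)}$.

Let $F_{j,\mathbf m}$ be the log partition function of system $j$ with exponent $H+N\beta^2(\mathbf m\cdot\mathbf M-|\mathbf m|^2/2)$. It is convex in $g$ and at most $\log\tilde Z_j$. Its maximum over a $\delta$-net of $[-1,1]^k$ is at least $\log\tilde Z_j-N\beta^2\delta^2/2-O(1)$. Put

$$F_\lambda=\int F_{j,\mathbf m}\,d\lambda,\qquad \phi_N(\lambda)=-N^{-1}\log\mathbb Ee^{-F_\lambda},\qquad \nu_\lambda\propto e^{-F_\lambda}P_0 .$$

The expectation in (5) is at most $e^{-N\phi_N(\lambda)}$ for every $\lambda$.

Conversely, let $\lambda$ maximize $\phi_N$ among measures on the net. The first-order conditions say that it charges, for each $j$, only labels maximizing $\nu_\lambda(F_{j,\mathbf m})$. By (4), replacing each $F_{j,\mathbf m}$ in $F_\lambda$ by its maximum over the net raises the $\nu_\lambda$-mean by $O(\sqrt N)$. Jensen's inequality under $\nu_\lambda$ then gives the opposite bound, with an error $O(N\delta^2+\sqrt N)$ in the exponent. Thus (3) follows once we prove

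$$\lim_{N\to\infty}\phi_N(\lambda)=\inf_{\rm trials}\mathcal P. \tag{6}$$

For the upper bound in (6), fix a trial. By continuity we may assume that each $\zeta_\ell$ has an atom at 1. Give each $\ell$ an independent Ruelle cascade, with leaves $\alpha$ and overlaps $q_{\alpha\alpha'}$ of law $\zeta_\ell$.

Take independent Gaussian fields $z_{i\ell}(\alpha)$, $i\le N$, and $Y_\ell(\alpha)$, with covariances $\beta^2q_{\alpha\alpha'}$ and $N\beta^2q_{\alpha\alpha'}^2/2$. Each is the sum of two parts. The outer part does not depend on $\alpha$ and has covariance $\beta^2Q_{\ell\ell'}$, respectively $N\beta^2Q_{\ell\ell'}^2/2$, across labels. The inner parts are independent across labels. In system $\ell$, replace $H$ by

$$\sqrt\gamma\,\big(H+Y_\ell(\alpha)\big)+\sqrt{1-\gamma}\sum_iz_{i\ell}(\alpha)\sigma_i .$$

Sum also over $\alpha$ with the cascade weights, and average the logarithm over the cascade and the inner fields. The outer fields are treated like $g$. Gaussian integration by parts gives

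$$\partial_\gamma\phi_N=-\frac{\beta^2}{4}\,\nu\Big(\sum_\ell w_\ell\langle(R-q_{\alpha\alpha'})^2\rangle_\ell+\sum_{\ell,\ell'}w_\ell w_{\ell'}\langle(R-Q_{\ell\ell'})^2\rangle_{\ell\ell'}\Big)\le0. \tag{7}$$

The two replicas share the inner randomness in the first sum and have independent copies of it in the second. The cascade recursion [11, Ch. 2] evaluates both endpoints. At $\gamma=0$ we get the first line of (2) and the $|\mathbf m_\ell|^2$ terms. At $\gamma=1$ we get $\phi_N(\lambda)$ minus the other terms of (2). Hence $\limsup\phi_N(\lambda)\le\mathcal P$.

For the lower bound, drop the constants $|\mathbf m_\ell|^2$ on both sides. By equicontinuity, assume that the types have period $B$ and that $B$ divides $N$. Add to each system the perturbation

$$N^{1/3}\sum_{r\ge1}2^{-r}v_rh_r(\sigma),$$

where the $v_r$ are independent and uniform on $[1,2]$ and the $h_r$ are independent Gaussian fields of covariance $R^r$. We average each log partition function over $(v,h)$ *before* forming $e^{-F_\lambda}$. This changes $F_\lambda$ by $O(N^{2/3})$, uniformly in $g$. The perturbations at sizes $N$ and $N+B$ have covariances differing by $O(N^{-1/3})$, so the same one serves for both.

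Separating the $N$-spin Hamiltonian common to the two sizes [10] gives

$$(N+B)\phi_{N+B}-N\phi_N=-\log\nu'(e^{-\Gamma_1})+\log\nu'(e^{-\Gamma_2})+o(1).$$

Here $\nu'$ is the tilted law of the common couplings, and

$$\begin{aligned}\Gamma_c&=-\log\mathbb E_y\exp\Big(-\sum_\ell w_\ell\,\mathbb E_vX^c_\ell(y)\Big),\\ X^1_\ell&=\mathbb E_h\log\Big\langle\exp\sum_{i\le B}\varphi_\ell(1,\beta^2\mathbf m_\ell\cdot x_i+\beta\,y_i\cdot\hat\sigma)\Big\rangle_\ell,\\ X^2_\ell&=\mathbb E_h\log\big\langle\exp\big(\beta\sqrt{B/2}\;\hat\sigma^{\mathsf T}y\hat\sigma\big)\big\rangle_\ell .\end{aligned}$$

We have written $\hat\sigma=\sigma/\sqrt N$, and $y$ denotes $B$ standard Gaussian vectors or a standard Gaussian matrix. It suffices to show $\liminf(\Gamma_1-\Gamma_2)\ge B\inf\mathcal P$ along every deterministic sequence of common couplings.

With the couplings fixed, the log partition functions fluctuate by $O(N^{1/3})$. The perturbation estimate [11, Sec. 3.2] therefore gives $\mathbb E_v\mathbb E_h\langle|h_r-\mathbb E_h\langle h_r\rangle|\rangle=O(N^{1/6})$, uniformly in the unperturbed measure. Integration by parts yields, for most $v$, the Ghirlanda–Guerra identities

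$$\mathbb E_h\langle G\,R_{1,n+1}^r\rangle=\frac1n\mathbb E_h\langle G\rangle\,\mathbb E_h\langle R_{12}^r\rangle+\frac1n\sum_{a=2}^n\mathbb E_h\langle G\,R_{1a}^r\rangle+o(1). \tag{8}$$

They hold for $n\ge1$ and any bounded function $G$ of $\sigma^1,\dots,\sigma^n$ that does not depend on $h$.

The functions $X^c_\ell$ have uniformly bounded means and Lipschitz constants in $y$. Small errors in $L^2(y)$ therefore cause small errors in $\Gamma_c$. Replace $\mathbb E_v$ by an average over $n_0$ independent samples. By Markov's inequality, the samples can be chosen so that the error is $O(n_0^{-1/2})$ and (8) holds for each of them. Regard each pair of a label and a sample as a new label, and let $L$ be their number.

Let $\Pi$ project onto the top $d$ eigenvectors of $\sum_\ell\mathbb E_h\langle\hat\sigma\hat\sigma^{\mathsf T}\rangle_\ell$. The remaining eigenvalues are at most $L/d$. Write $u=\Pi\hat\sigma\in\mathbb R^d$.

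The gradient of $X^c_\ell$ is an average of $\hat\sigma$, or of $\hat\sigma\otimes\hat\sigma$, against a density with bounded second moment. By Cauchy–Schwarz, its component outside the range of $\Pi$, or of $\Pi\otimes\Pi$, has mean square $O(L/d)$. The Gaussian Poincaré inequality lets us replace $X^c_\ell$ by its conditional mean given the projected $y$, with error $O(\sqrt{L/d})$.

Pass to a subsequence along which the joint law of the overlaps and the vectors $u^a$ converges for each label. By [11, Ch. 2], an overlap array satisfying (8) is nonnegative and ultrametric, is determined by the law $\zeta$ of $R_{12}$, and is a limit of Ruelle cascades.

We claim that $u^1=u^2$ almost surely. Suppose $\zeta([s,s+\epsilon))>0$, and let $E_n$ be the event that all overlaps among $n$ distinct replicas lie in this interval. By ultrametricity, $E_{n+1}$ is obtained from $E_n\cap\{R_{1,n+1}\ge s\}$ by removing the disjoint events $\{R_{a,n+1}\ge s+\epsilon\}$. By (8), its probability given $E_n$ and $(u^1,u^2)$ is the positive constant

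$$\frac{n-1+\zeta([s,1])}{n}-\zeta([s+\epsilon,1]).$$

So $(u^1,u^2)$ has the same law given $E_{2n}$ as given $E_2$. On $E_{2n}$, the Gram matrix of the $n$ vectors $\hat\sigma^{2a-1}-\hat\sigma^{2a}$ has norm at most $4+2n\epsilon$. By exchangeability,

$$\mathbb E\big(|u^1-u^2|^2\,\big|\,E_2\big)\le d(4+2n\epsilon)/n .$$

Let $n\to\infty$, average over a partition into such intervals, and let $\epsilon\to0$. This proves the claim.

Conditionally on the common value $u$, the overlaps still satisfy (8), with the same $\zeta$. The array $R_{aa'}-|u|^2$ is positive semidefinite, hence nonnegative by the cited result. Thus $\zeta$ is supported in $[|u|^2,1]$.

The conditional means of $X^c_\ell$ are continuous functionals of the joint law of the overlaps and the $u^a$ [11, Ch. 1]. The cascade recursion gives their limits:

$$\mathbb E_u\sum_{i\le B}\varphi_\ell(|u|^2,\beta^2\mathbf m_\ell\cdot x_i+\beta y_i\cdot u),\qquad \beta\sqrt{B/2}\;\mathbb E_u\,u^{\mathsf T}yu+\frac{B\beta^2}{2}\int s\,\zeta_\ell(s)\,ds .$$

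After integration over $y$, the difference $\Gamma_1-\Gamma_2$ becomes $B\mathcal P$. The trial splits each label according to the law of $u$ and has $Q_{\ell\ell'}=u\cdot u'$. We discretize this law and $\zeta_\ell$, then let $d\to\infty$ and finally $n_0\to\infty$. This proves (6), and hence (3).

For the last assertion of Result I, fix the masses in a trial and minimize over $Q$ and the ordered positions $q_{\ell,i}$ of the atoms of $\zeta_\ell$. The domain is compact and convex. Let $\hat{\mathbb E}$ denote the average over $x$ and $z$ in which, for each $x$, the law of $z$ is tilted by the exponential in (2).

Let $\mu_\ell(s)$ be $\partial_y\varphi_\ell$ evaluated along the Parisi diffusion started from the argument of $\varphi_\ell$ in (2). It is a martingale with $|\mu_\ell|\le1$ and volatility $\beta\,\partial_y^2\varphi_\ell\in[0,\beta]$ [14]. Differentiation shows that the derivatives of $\mathcal P$ in $Q_{\ell\ell'}$ and $q_{\ell,i}$ are positive multiples of

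$$Q_{\ell\ell'}-\hat{\mathbb E}\,\mu_\ell(Q_{\ell\ell})\mu_{\ell'}(Q_{\ell'\ell'})\qquad\text{and}\qquad q_{\ell,i}-\hat{\mathbb E}\,\mu_\ell(q_{\ell,i})^2. \tag{9}$$

The subtracted quantities themselves form an admissible point, and the derivative toward that point is minus a sum of squares. So both expressions in (9) vanish at a minimizer. The martingale bound then gives $q_{\ell,i}-Q_{\ell\ell}\le\beta^2(q_{\ell,i}-Q_{\ell\ell})$, which forces equality of the two positions when $\beta<1$. This completes the proof of Result I.

We now turn to the RS solution, taking $b=k\ge2$ to be an integer. Put $S=\sum_ax_a$, let $\xi$ be standard Gaussian, and define

$$W=\beta^2q_2S+\beta\sqrt{q_3}\,\xi,\qquad K(S)=\mathbb E_\xi(2\cosh W)^{-b}.$$

After expanding the powers of $\cosh$ and shifting a Gaussian variable, the free energy of [1] reads

$$\begin{aligned}f_{\rm RS}(q_1,q_2,q_3)={}&\frac{b\beta^2}{2}(q_3-q_1)-\frac{\beta^2}{4}\big(b(b-1)q_1^2-2b^2q_2^2+b(b+1)q_3^2\big)\\&+(1-p)\log\sum_xe^{\beta^2q_1S^2/2}K(S)+p\log\big(e^{\beta^2q_1b^2/2}K(b)\big).\end{aligned}$$

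The target magnetization $m_t$ is the mean of $\tanh W$ at $S=b$ under the weight $\cosh^{-b}W$. Since this weight is even, $m_t>0$ exactly when $q_2>0$.

We say that *the RS solution is exact* if there is a nonempty set of stationary points of $f_{\rm RS}$, each with $f_{\rm RS}=f$, with the following property. For every $\epsilon>0$, with $P$-probability tending to one, some point of the set satisfies

$$\Big\langle\big||\mathcal M|-m_t\big|+\big||R_{12}|-q_3\big|\Big\rangle<\epsilon. \tag{10}$$

Let $\bar q(\beta)$ be the largest maximizer of $f_{\rm RS}(q,0,0)$ on $[0,1]$, and put

$$\beta_c=\sup\{\beta:\ \beta^2(1+(b-1)\bar q(\beta))<1\}.$$

**Result II.** *Let $b\ge2$ be an integer and $p\in(0,1]$.*

*(a) For $\beta<\beta_c$, the RS solution is exact with $q_2=q_3=m_t=0$.*

*(b) For all $T_S\ge\sqrt3$, the RS solution is exact. It has $m_t>0$ if also $T_S<\sqrt{1+(b-1)p}$.*

*(c) Suppose that at $\beta_c$ the maximizer of $f_{\rm RS}(q,0,0)$ is unique and has nonzero second derivative. Then the RS solution is exact, with $m_t>0$, on an interval $\beta_c<\beta<\beta_c+\epsilon_0$.*

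For $b=2$, the derivative of $f_{\rm RS}(q,0,0)$ is proportional to $p+(1-p)\tanh(\beta^2q)-q$, so the hypothesis of (c) holds for every $p$. Adaptation then begins exactly at $T_S=\sqrt{1+q}$, where $q=p+(1-p)\tanh\frac{q}{1+q}$.

We first reduce to symmetric $\pi$. The pinning lemma [15] implies that every measure on the cube has a subcube, of mass at least $c(\delta)>0$, on which $N^{-2}\sum_{i,j}\mathrm{Cov}(\sigma_i,\sigma_j)^2\le\delta$. For independent samples from this subcube and any set $I$ of replicas, $N^{-1}\sum_{i>t}\prod_{a\in I}\sigma_i^a$ is close to $N^{-1}\sum_{i>t}\langle\sigma_i\rangle^{|I|}$ with high probability.

Thus, for every genotype, a fixed positive fraction of $Z_1^b$ comes from frequencies near the set

$$\mathcal E=\{\pi\text{ permutation invariant}:\ q_1:=\mathbb E_x\,x_1x_2\ge p\}.$$

The maximum in (3) is therefore attained in $\mathcal E$. Moreover, an event has vanishing $P$-probability if it is exponentially unlikely in the planted ensemble $\propto\tilde Z_2^{-b}P_0$ whenever the frequencies tend to a maximizer in $\mathcal E$.

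Fix $\beta<1$ and a permutation invariant $\pi$ with $q_1\ge0$. Put $\Lambda=\beta^2(1+(b-1)q_1)$, so that $\mathbb E_xS^2=b\Lambda/\beta^2$.

Consider first $\lambda=b\,\delta_{(2,m\mathbf 1)}$. Splitting this label does not help. At a minimizer, (9) gives $Q_{\ell\ell'}=\hat{\mathbb E}\tau_\ell\tau_{\ell'}$ with $\tau_\ell=\tanh(\beta^2mS+z_\ell)$. For $\rho=Q_{11}+Q_{22}-2Q_{12}$, integration by parts gives

$$\begin{aligned}\rho&=\hat{\mathbb E}(\tau_1-\tau_2)^2\le\hat{\mathbb E}(\tau_1-\tau_2)(z_1-z_2)\\&=\beta^2\Big(\big(1-\tfrac{Q_{11}+Q_{22}}2\big)\rho-\tfrac12(Q_{11}-Q_{22})^2-\sum_\ell w_\ell(Q_{1\ell}-Q_{2\ell})^2\Big)\le\beta^2\rho .\end{aligned}$$

Hence $\rho=0$, and all entries of $Q$ equal one number $q$. With $(q_2,q_3)=(m,q)$ in $K$, the limit (6) is $\phi_1(m)=\min_q\mathcal P_1(m,q)$, where

$$\mathcal P_1(m,q)=-\mathbb E_x\log K(S)+\frac{b\beta^2}{4}\big((1-q)^2+bq^2-2bm^2\big).$$

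With $\tau=\tanh W$, we have $\partial_q\mathcal P_1=\frac{\beta^2}{2}b(b+1)(q-\hat{\mathbb E}\tau^2)$. At fixed $S$,

$$\partial_q\hat{\mathbb E}\tau^2=\tfrac{\beta^2}{2}\Big(\hat{\mathbb E}(1-\tau^2)(2-6\tau^2-4b\tau^2)+b(b+1)\mathrm{Var}(\tau^2)\Big)\le\beta^2 .$$

The last step uses the Brascamp–Lieb inequality [13], which gives $\mathrm{Var}(\tau^2)\le(4/b)\,\hat{\mathbb E}\tau^2(1-\tau^2)$. So the minimizing $q$ is unique and is $O(m^2)$.

Let $m_*\ge0$ maximize $\phi_1$, let $q_*$ be the corresponding minimizer, and put $f_0=\phi_1(0)=b(\log2+\beta^2/4)$. We have

$$\phi_1(m)\le\mathcal P_1(m,0)=f_0+b\,\mathbb E_x\log\cosh(\beta^2mS)-\tfrac12b^2\beta^2m^2, \tag{11}$$

and the two sides differ by $O(m^4)$. Since $\log\cosh y<y^2/2$ for $y\neq0$, it follows that $m_*>0$ exactly when $\Lambda>1$.

Next we show that no other label competes with this one. Write $F_*=F_{2,m_*\mathbf 1}$ and $\nu_*\propto e^{-bF_*}P_0$, and let $\hat{\mathbb E}$ be the tilted average at $(m_*,q_*)$. Move mass $\epsilon$ to a label $(2,\mathbf m)$, and take $Q$ to be the Gram matrix of $(\sqrt{q_*},0)$ and a vector $u=(u_1,u_2)$ with $|u|\le1$. To first order, $\mathcal P$ changes by $\epsilon(\mathcal F(\mathbf m,u)-\mathcal F_*)$, where

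$$\begin{aligned}\mathcal F(\mathbf m,u)&=\hat{\mathbb E}\log2\cosh X+\frac{\beta^2}{4}(1-|u|^2)^2+\frac{b\beta^2}{2}q_*u_1^2-\frac{\beta^2}{2}|\mathbf m|^2,\\ X&=\beta^2\mathbf m\cdot x+\beta(u_1\xi+u_2\xi').\end{aligned}$$

Here $\xi'$ is an independent standard Gaussian, and $\mathcal F_*$ is the value at $\mathbf m=m_*\mathbf 1$, $u=(\sqrt{q_*},0)$.

By (4), $\phi_N$ changes by at least $\epsilon\,\nu_*(F_{2,\mathbf m}-F_*)/N-C\epsilon^2$. Compare this with the upper bound (7) and let $\epsilon\to0$. Using (4) again, we find that for each $\delta>0$, outside an event of exponentially small $\nu_*$-probability,

$$F_{2,\mathbf m}-F_*\le N\big(\mathcal F(\mathbf m,u)-\mathcal F_*+\delta\big). \tag{12}$$

The inequality we need is

$$\min_u\mathcal F(\mathbf m,u)<\mathcal F_*\qquad\text{for }\mathbf m\ne\pm m_*\mathbf 1. \tag{13}$$

Write $\mathbf m=m\mathbf 1+\mathbf m_\perp$ with $\mathbf m_\perp\cdot\mathbf 1=0$. By permutation invariance, $\mathbf m_\perp\cdot x$ has mean zero given $S$ and has variance $(1-q_1)|\mathbf m_\perp|^2$. Since $(\log\cosh)''\le1$, including $\mathbf m_\perp$ lowers $\mathcal F$ by at least $\frac{\beta^2}{2}(1-\beta^2)|\mathbf m_\perp|^2$. We may thus take $\mathbf m=m\mathbf 1$ and, by symmetry, $m\ge0$. If $\Lambda\le1$, the choice $u=0$ and (11) prove (13).

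For $\Lambda>1$, put $U(m)=\min_u\mathcal F(m\mathbf 1,u)$. Then $U(m_*)=\mathcal F_*$, because splitting the label does not help. Also $\partial_m\mathcal F$ vanishes at that point, because $\phi_1'(m_*)=0$. It therefore suffices to show that $U$ is strictly concave in $m^2$.

The argument used for (9), applied to the variables $a=|u|^2$ and $\sqrt{q_*}\,u_1$, shows that a minimizing $u$ satisfies $a=\hat{\mathbb E}\tanh^2X<1$. Rescaling $(m,u)$ to $\sqrt y\,(m,u)$ gives a smooth upper bound on $U(\sqrt y\,m)$ that touches it at $y=1$. The second derivative of this bound at $y=1$ is negative precisely when

$$\hat{\mathbb E}\,X(\tanh X-X\,\mathrm{sech}^2X)>2\beta^2a^2. \tag{14}$$

If (14) holds for every $m>0$, strict concavity follows.

For $X>0$, comparison of derivatives gives $\tanh X-X\,\mathrm{sech}^2X>\frac23\tanh^3X$. The left side of (14) therefore exceeds $\frac23\hat{\mathbb E}\tanh^4X\ge\frac23a^2$. This proves (13) whenever $\beta^2\le1/3$.

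Now let $\Lambda\downarrow1$ with $\beta$ bounded away from 1. By (11), $m_*$ and $q_*$ tend to zero, and $u=0$ gives (13) for $m\ge\delta$, for any fixed $\delta>0$. The tilt disappears, so $\xi$ tends, with all its moments, to a standard Gaussian independent of $S$.

For $0<m\le\delta$, put $V=\beta^4m^2\mathbb E_xS^2$. The bound $a\le\hat{\mathbb E}X^2$ shows that $a=O(V)$. Up to factors tending to one as $\delta\to0$ and $\Lambda\to1$, we then have $a=V+\beta^2a$, and the left side of (14) is

$$\tfrac23\hat{\mathbb E}X^4\ge\tfrac23(V^2+6V\beta^2a+3\beta^4a^2)=2\beta^2a^2+\tfrac23(1-\beta^2)(1+2\beta^2)a^2 .$$

So (14) holds on $(0,\delta]$, and (13) is also valid for $\Lambda$ sufficiently close to 1.

Whenever (13) holds, applying (12) on a net gives $\log\tilde Z_2\le F_*+o(N)$ in $\nu_*$-probability. Since $\log\tilde Z_2\ge F_*$ always, we obtain $\phi(\pi)=\phi_1(m_*)$. The planted ensemble has density at most $e^{o(N)}$ with respect to $\nu_*$, so exponential estimates carry over to it.

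The Gibbs weight of $\{|\mathbf M-\mathbf m|\le\delta\}$ is at most $\exp(F_{2,\mathbf m}-F_*+N\beta^2\delta^2/2)$. Hence $\mathbf M$ concentrates at $\pm m_*\mathbf 1$, which also shows that $m_*$ is unique.

On $\{|\mathbf M-m_*\mathbf 1|\le\delta\}$, the Gibbs measure is at most $e^{N\beta^2\delta^2/2}$ times the one defined by $F_*$. By spin-flip symmetry, (10) follows if $\mathcal M$ and $R_{12}$ concentrate exponentially under the latter. We repeat the proof of (12) twice, with $u=(\sqrt{q_*},0)$.

- Add a field $\theta$ on the targets. The log partition function increases by at most $Np(\theta m_t+\theta^2/2)+o(N)$. Chernoff's bound gives concentration of $\mathcal M$ at $m_t$.
- Give mass $\epsilon$ to a pair of replicas constrained to have overlap $r$, leaving mass $b-2\epsilon$ on $F_*$, as in quadratic replica coupling [16]. The interpolation, now without cascades, acquires one extra term $\epsilon\beta^2(r-q_*)^2/2$. Release the constraint with multiplier $\theta=r-q_*$ and use $\log(\cosh\theta+\tau^2\sinh\theta)\le\theta\tau^2+\theta^2/2$. The probability of $R_{12}=r$ is then at most $\exp(-N(1-\beta^2)(r-q_*)^2/2+o(N))$.

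It remains to identify the maximizing $\pi$. In each case of Result II, (13) will hold for all symmetric frequencies near a maximizer in $\mathcal E$. Since $(m_*,q_*)$ is unique, the envelope theorem gives the derivative of $\phi$ there. Stationarity in (3) yields

$$\pi(x)\propto e^{\beta^2q_1S^2/2}K(S).$$

Substitution gives $A-\phi=f_{\rm RS}(q_1,m_*,q_*)$. The definition of $q_1$ and the conditions $\partial_m\mathcal P_1=\partial_q\mathcal P_1=0$ are the three stationarity equations of $f_{\rm RS}$. This proves (b), because $\Lambda\ge\beta^2(1+(b-1)p)$ on $\mathcal E$.

For (a) and (c), the Gibbs variational principle gives, with the maximum over symmetric $\pi$,

$$f_{\rm RS}(q,0,0)=\max_\pi\Big\{A(\pi)-f_0-\tfrac{\beta^2}{4}b(b-1)\big(q-q_1(\pi)\big)^2\Big\}.$$

So the maximizers of $A$ on $\mathcal E$ correspond to those of $f_{\rm RS}(q,0,0)$. They satisfy $q\ge p$ and are nondecreasing in $\beta$; in particular $\beta_c<1$. For $\beta<1$ we have $\phi\ge f_0$, with equality when $\Lambda\le1$. Thus for $\beta<\beta_c$ the maximizers of $A-\phi$ in $\mathcal E$ are those of $A$, and they have $\Lambda<1$. This proves (a).

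Under the hypothesis of (c), the maximizer at $\beta_c$ is unique and has $\Lambda=1$. By continuity, all maximizers in $\mathcal E$ at nearby $\beta$ are close to it, so (13) applies. Suppose that one of them had $\Lambda\le1$ for some $\beta>\beta_c$. Then $q_2=q_3=0$, and $q_1$ would be a stationary point of $f_{\rm RS}(q,0,0)$ near $\bar q(\beta_c)$. By nondegeneracy, the only such point is $\bar q(\beta)$, which has $\Lambda>1$. This contradiction proves (c).

At low noise, no restriction on $b$ is needed.

**Result III.** *For all $T_S,T_J>0$ and $p\in(0,1]$,*

$$\liminf_N[\langle\mathcal M^2\rangle]\ge1-2T_ST_J\sqrt{\frac{\max(1,b)\log2}{p}}. \tag{15}$$

*If $\beta\ge3$ and $\beta>8(1+b)\log\big(16e(1+b)\beta\big)$, then replica symmetry is broken:*

$$\liminf_N\big[\langle(R_{12}^2-R_{34}^2)^2\rangle\big]>0. \tag{16}$$

Gauge symmetry gives $\mathbb E(Z_1/Z_2)=2^{-t}$. Since $Z_1\le Z_2$, we get $Z_J\ge2^{-t\max(1,b)}$, using Jensen's inequality when $b\ge1$. The relative entropy $\mathcal I$ of $P$ with respect to $P_0$ therefore satisfies

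$$\mathcal I\le-\log Z_J\le t\max(1,b)\log2 .$$

For two targets, integration by parts gives

$$[J_{12}]=\frac{b\beta}{\sqrt N}\big(1-[\langle\sigma_1\sigma_2\rangle]\big). \tag{17}$$

The left side is the frustration parameter $\Phi_1$ of [1]. The RS expression found there thus holds in every phase, with $m_t^2$ replaced by $[\langle\sigma_1\sigma_2\rangle]$. Combining (17) with $\mathcal I\ge\frac12\binom t2[J_{12}]^2$ proves (15).

For (16), put $\eta=(1-|R_{12}|)/2$ and $\bar\eta=[\langle\eta\rangle]$. We bound $\bar\eta$ from below by an energy estimate and from above by an entropy estimate.

It is proved in [6] that $-s^{-1}\log\mathbb EZ_2^{-s}=\mathbb E\log Z_2+o(N)$ for every fixed $s>0$. The entropy inequality gives $[\log Z_2]\ge\mathbb E\log Z_2-\mathcal I/s-o(N)$, where $s$ is arbitrarily large. Choosing the spins greedily one at a time shows that $\mathbb E\max H\ge\beta N(\frac23\sqrt{2/\pi}-o(1))$, which exceeds $\beta N/2$. Since $\langle H\rangle\ge\log Z_2-N\log2$, for large $N$ we have

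$$\frac\beta2-\log2\le\frac{[\langle H\rangle]}{N}\le\frac{\beta^2(1+b)}{2}\big(1-[\langle R_{12}^2\rangle]\big)\le2\beta^2(1+b)\bar\eta .$$

The middle step is integration by parts, with the squared overlap between systems 1 and 2 bounded by one. For $\beta\ge3$ we obtain

$$\bar\eta\ge\frac1{8(1+b)\beta}. \tag{18}$$

Suppose that (16) fails along a subsequence. By the Dovbysh–Sudakov representation [11, Ch. 1], the limiting overlaps are inner products of independent samples from a random measure on a Hilbert space. Their absolute value is constant given that measure, so the measure is supported on a pair of opposite vectors. Consequently $\Delta=\sigma^1-\mathrm{sgn}(R_{12})\sigma^2$ has vanishing overlap with an independent replica.

Extend $H$ to $\Delta$ as a quadratic form. Integration by parts, dropping the nonnegative term coming from $Z_1$, gives

$$[\langle H(\Delta)\rangle]\ge4N\beta^2[\langle\eta^2\rangle]-o(N).$$

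Take $n$ independent copies $\Delta_1,\dots,\Delta_n$ for the same genotype. Let $\mathcal V$ be the $P_0$-variance of $\sum_aH(\Delta_a)$ with these vectors held fixed. Then $[\langle\mathcal V\rangle]=8nN\beta^2[\langle\eta^2\rangle]+o(N)$.

Let $\kappa$ be the product measure on $\{0,\pm2\}^N$ whose coordinates equal $2$ and $-2$ with probability $\bar\eta/2$ each. The joint law of $(g,\Delta_1,\dots,\Delta_n)$ has relative entropy at most $\mathcal I+nN\bar\eta\log(2e/\bar\eta)$ with respect to $P_0\otimes\kappa^{\otimes n}$. Under this product law, $\exp(\frac12\sum_aH(\Delta_a)-\mathcal V/8)$ has mean one. The entropy inequality therefore gives

$$nN\beta^2[\langle\eta^2\rangle]\le\mathcal I+nN\bar\eta\log(2e/\bar\eta)+o(N).$$

Letting $N\to\infty$ and then $n\to\infty$, we find $\beta^2\bar\eta\le\log(2e/\bar\eta)$ in the limit. Together with (18), this contradicts the hypothesis on $\beta$ and proves (16).

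In summary, (3) gives the free energy of the adiabatic model in its whole parameter space, without any assumption on replica symmetry. An adapted RS phase exists for every integer $1/T_J$ with $(1/T_J-1)p>2$, for every $p$ at $T_J=1/2$, and under the condition of Result II(c). An adapted RSB phase exists for every $T_J$ and $p$.

These results separate fitness from robustness. In the adapted RS phase, (10) says that noise leaves the degree of target alignment unchanged. Where the optimal stationary point is unique, almost all selected genotypes also produce the same alignment, which is the equilibrium form of canalization. At low noise, (15) shows that the targets become almost perfectly aligned. Yet by (16), the similarity between two realizations of one genotype continues to fluctuate.

Finally, we have not proved that the RS phase ends exactly at the de Almeida–Thouless line computed in [1], and Result II is restricted to integer $1/T_J$. Both questions can now be studied through the variational problem (3). Our results concern equilibrium and do not address relaxation times.
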